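\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand*{\Heis}{\mathbb{H}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\BH}{\mathcal{B}}
\newcommand*{\Cyl}{\mathbf{C}}
\newcommand*{\Exc}{\mathbf{E}}
\newcommand*{\Ht}{\mathbf{H}}
\newcommand*{\Ee}{\mathcal{E}}
\newcommand*{\Mass}{\mathbf{M}}
\newcommand*{\Haus}{\mathcal{H}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\Dd}{\mathrm{D}}
\newcommand*{\del}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\weakto}{\rightharpoonup}
\newcommand*{\res}{\mathbin{\llcorner}}
\newcommand*{\cur}[1]{\llbracket #1\rrbracket}
\newcommand*{\av}[1]{\langle #1\rangle}
\newcommand*{\step}[2]{\medskip\noindent\underline{Step #1.} \emph{#2}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
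\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fill}{Fill}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Dimension estimates for the singular set of Legendrian area-minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Hausdorff dimension of the singular set of a Legendrian area-minimizing integral current away from its branch points, in every dimension $n$ and for arbitrary multiplicity. Outside a set of dimension at most $n-\delta$, every singular point is the center of arbitrarily small balls in which the current is $\eps$-close to a plane of multiplicity at least $2-\eps$. Here $\delta>0$ depends on $\eps$ but not on the mass. Among the points of upper density at most $\Lambda$, outside a set of dimension at most $n-\delta(\Lambda)$, the density exists, the tangent current is a unique plane, and the tilt excess decays at a power rate. The results hold in the Heisenberg group and in closed contact manifolds with any smooth subriemannian metric. No monotonicity formula is used.
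\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to estimate the size of the singular set of a Legendrian current of least mass. The variational theory of the area under a Lagrangian or Legendrian constraint goes back to Schoen and Wolfson \cite{SW}. They proved that minimizing maps from surfaces are smooth immersions outside finitely many branch points and conical points. Pigati and Rivi\`ere \cite{PR} extended this description to parametrized stationary varifolds, and Gaia, Li and Orriols \cite{GLO} recently showed that all the stable cones minimize area among disks.

In arbitrary dimension, Orriols \cite{Orr} solved the Legendrian Plateau and homology problems with integral currents and proved that the regular set of a minimizer is open and dense in its support. If the multiplicity equals one almost everywhere, he also showed that the singular set has measure zero. A basic obstacle to going further is that the monotonicity formula fails for Hamiltonian-stationary Legendrian submanifolds of dimension $n\ge3$ \cite[Appendix B]{Orr}. An almost-monotonicity formula can be recovered for Lipschitz graphs, where Bhattacharya, Orriols and Skorobogatova \cite{BOS} obtain the sharp bound $n-5$ for the singular set. Ding \cite{Ding} recovers one for currents with a single-valued harmonic phase. Neither hypothesis holds for general minimizers.

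For unconstrained minimizers, monotonicity bounds the mass ratios, produces tangent cones, and shows that the points with no flat tangent cone have dimension at most $n-2$. The remaining singular points are branch points, where some tangent cone is a plane of multiplicity at least two. Almgren \cite{Alm} proved the same bound for them, and tangent cones are now known to be unique $\Haus^{n-2}$-almost everywhere \cite{DMS}. Here we prove Legendrian substitutes, with a smaller codimension, for the reduction to branch points and for the uniqueness of tangent planes.

\subsection{Main results}

Throughout, $n\ge2$. Hausdorff dimension refers to the Carnot--Carath\'eodory distance, so our bounds also hold for any Riemannian distance. We write $\BH_r(\xi)$ for the Kor\'anyi balls of the Heisenberg group $\Heis^n$, and $T_{\xi,r}$ for the current obtained by translating $\xi$ to the origin and dilating by $1/r$. The upper density is
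\[
\Theta^*(\xi):=\limsup_{r\searrow0}\frac{\|T\|(\BH_r(\xi))}{\omega_nr^n}\in[0,\infty].
\]
For $0<\eps<1$ and $q>0$, the ball $\BH_r(\xi)$ is \emph{$\eps$-flat with multiplicity $q$} if there is a Legendrian plane $\pi$ through the origin such that
\begin{equation}\label{eq:flat}
\sup\left\{\left|\frac1q\int f\,\dd\|T_{\xi,r}\|-\int_\pi f\,\dd\Haus^n\right| : f\text{ is $1$-Lipschitz},\ \spt f\subset\BH_{1/\eps}(0)\right\}<\eps .
\end{equation}

\begin{thm}[Legendrian Plateau problem]\label{thm:plateau}
For every $\eps\in(0,1)$ there is $\delta=\delta(n,\eps)>0$ with the following property. Let $S$ be a compactly supported horizontal integral $(n-1)$-cycle in $\Heis^n$, and let $T$ minimize the mass among Legendrian integral currents with boundary $S$. Then, outside a set of Hausdorff dimension at most $n-\delta$, every point of $\spt T\setminus\spt S$ satisfies one of the following:
\begin{enumerate}[(i)]
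\item $\spt T$ is a real-analytic embedded Legendrian submanifold near the point;
\item the point is the center of arbitrarily small $\eps$-flat balls with multiplicity at least $2-\eps$.
\end{enumerate}
\end{thm}

No bound on the multiplicity or on the mass ratios is assumed. At points of finite density we can remove the tolerance $\eps$ and identify the tangent current.

\begin{thm}[unique tangent planes]\label{thm:tangent}
For every $\Lambda\ge1$ there is $\delta=\delta(n,\Lambda)>0$ with the following property. Let $T$ be as in Theorem \ref{thm:plateau}. Outside a set of Hausdorff dimension at most $n-\delta$, every $\xi\in\spt T\setminus\spt S$ with $\Theta^*(\xi)\le\Lambda$ admits a positive integer $Q$ and an oriented Legendrian plane $\pi$ such that, as $r\searrow0$,
\begin{equation}\label{eq:tangent}
T_{\xi,r}\weakto Q\cur{\pi},\qquad
\frac{\|T\|(\BH_r(\xi))}{\omega_nr^n}\to Q,\qquad
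\frac1{r^{n}}\int_{\BH_r(\xi)}|\vec T-\vec\pi|^2\,\dd\|T\|=O(r^\delta).
\end{equation}
If such a point is singular, then $Q\ge2$, and each of its neighborhoods contains a set of positive measure on which $T$ has multiplicity less than $Q$.
\end{thm}

In particular, the singular points with $\Theta^*<2$ form a set of dimension at most $n-\delta(n)$. More generally, in an open set where the multiplicity is almost everywhere at least $Q$, the singular points with $\Theta^*<Q+1$ have dimension at most $n-\delta(n,Q)$. For these sets, the results of \cite{Orr} give measure zero and no bound on the dimension.

\begin{thm}[Legendrian homology minimizers]\label{thm:homology}
Let $(M^{2n+1},\Xi,g)$ be a smooth closed contact manifold with a smooth subriemannian metric, and let $T$ minimize the mass among Legendrian integral cycles in a class of $H_n(M,\Z)$. Fix a finite atlas of relatively compact Darboux charts. Then Theorems \ref{thm:plateau} and \ref{thm:tangent} hold for $T$ in each chart, with ``smooth'' in place of ``real-analytic''. The exponents also depend on $g$ and the atlas, but not on $T$ or its class.
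\end{thm}

The first theorem follows the porosity approach to dimension estimates of David--Semmes \cite{DS} and Kristensen--Mingione \cite{KM}; see also \cite{DKMS}. The exceptional set is a quantitative stratum in the spirit of \cite{CN}. The new difficulty is that the mass ratios may be unbounded, so normalized blow-ups need not be integral or rectifiable. Using the filling theorems of Basso, Wenger and Young \cite{BWY}, we show that such blow-ups cannot vanish by cancellation. An iteration modeled on Gehring's lemma \cite{Geh} then gives a higher integrability estimate for the mass ratios, which takes the place of monotonicity. For the excess of unconstrained minimizers, compare \cite{DLS}.

Porosity alone does not give the second theorem, because several sheets may stay close together for a long time before they interact. We treat these scales with a weight that decreases on average both when the tilt of the sheets decays and when the sheets drift apart.

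These results fall short of the statement that one would most like to have, namely $\dim\Sing T\le n-2$. Two special Lagrangian planes meeting along $\R^{n-2}$ show that this bound would be optimal, and that $\delta\le2$ above when $\eps$ is small and $\Lambda\ge2$. Our exponents come from compactness, and we do not prove that they are uniform in $\eps$ or $\Lambda$. We also do not estimate the set of branch points, so almost everywhere regularity remains open, as does the conjecture in \cite{Orr} that singularities are isolated when $n=2$. The missing ingredient is a unique continuation theorem for multivalued minimizers of a fourth order energy.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and lists the results of \cite{Orr} that we use. Section \ref{sec:main} states the local theorems and deduces the results above. The local theorems are proved in Sections \ref{sec:flat} and \ref{sec:decay}, which are independent of each other. Appendix \ref{sec:metric} contains the filling result needed in Section \ref{sec:flat}.

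\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The Heisenberg group}

We use coordinates $(z,\varphi)=(x,y,\varphi)\in\R^n\times\R^n\times\R$, with product
\[
(z,\varphi)(z',\varphi')=\left(z+z',\varphi+\varphi'+\tfrac12(x\cdot y'-y\cdot x')\right)
\]
and dilations $(z,\varphi)\mapsto(rz,r^2\varphi)$. The gauge $(|z|^4+16\varphi^2)^{1/4}$ defines a left-invariant distance $d$, equivalent to the Carnot--Carath\'eodory distance. Its open balls are $\BH_r(\xi)$, with $\BH_r:=\BH_r(0)$, and they have volume $cr^{2n+2}$. Euclidean balls of $\R^n$ are denoted by $B_r$.

It is convenient to replace $\varphi$ by $u:=\frac12x\cdot y-\varphi$. The contact structure is then the kernel of $\dd u-y\cdot\dd x$. Translating $(x_0,y_0,u_0)$ to the origin changes the coordinates into
\[
\bigl(x-x_0,\ y-y_0,\ u-u_0-y_0\cdot(x-x_0)\bigr).
\]
Left translations identify every horizontal space with $\R^{2n}$. A Legendrian plane is a Lagrangian subspace of $\R^{2n}$, regarded as a subgroup of $\Heis^n$. The unitary group acts by isometries, and it is transitive on oriented Legendrian planes. We set $\pi_0:=\{y=0,\,u=0\}$. Its left translates are the pairwise disjoint planes
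\[
P_{a,b}:=\{y=b,\ u=a+b\cdot x\},\qquad(a,b)\in\R\times\R^n .
\]

A current is horizontal if it annihilates the differential ideal of the contact form. A horizontal $n$-current is thus determined by its values on the forms $f\,\dd z^I$ with $|I|=n$. The measure $\|T\|$ is always computed with the standard metric. For a measure $\mu$ we write $\mu_{\xi,r}$ for its translated and dilated image, multiplied by $r^{-n}$, so that $\|T\|_{\xi,r}=\|T_{\xi,r}\|$.

\begin{lemma}\label{lem:parallel}
Let $\nu$ be a Radon measure and let $\tau\in\bigwedge^n\R^{2n}$ be constant. Suppose that the current $\tau\nu$ has no boundary. Let $V$ be the smallest subspace with $\tau\in\bigwedge^nV$. Then $\nu$ is invariant under the flows of the left-invariant vector fields in $V$. If $\tau=\vec\pi_0$, then $\nu=\dd x\otimes\lambda(a,b)$ in the coordinates $(x,a,b)$ above. If in addition $\tau\nu$ is integral, then $\lambda$ is a locally finite sum of Dirac masses with positive integer weights.
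\end{lemma}

\begin{proof}
Testing $\del(\tau\nu)=0$ with $f\,\dd z^J$, $|J|=n-1$, gives $\int X_Jf\,\dd\nu=0$, where $X_J$ is the contraction of $\tau$ with $\dd z^J$. These vectors span $V$, which proves the invariance. For $\tau=\vec\pi_0$ the orbits are the planes $P_{a,b}$, and the rest follows.
\end{proof}

The lemma also holds in an open set, as long as the flow lines stay in that set.

\subsection{Local minimizers}

Fix $K\ge1$. Unless stated otherwise, constants depend only on $n$ and $K$. A metric $h$ on the horizontal bundle over an open set $\mathcal U$ is \emph{admissible} if its eigenvalues with respect to the standard metric lie in $[K^{-1},K]$ and, as a matrix-valued function, it is $1$-Lipschitz for $d$.

\begin{defn}
A horizontal locally integral $n$-current $T$ with no boundary in $\mathcal U$ is a \emph{minimizer in $\mathcal U$} if, for some admissible metric $h$, its $h$-mass cannot be decreased by adding a horizontal integral cycle that bounds a compactly supported integral current in $\mathcal U$.
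\end{defn}

If $r\le1$, then $T_{\xi,r}$ is a minimizer for an $r$-Lipschitz metric. A point of $\spt T\cap\mathcal U$ is regular if $\spt T$ is a $C^{1,1/2}$ submanifold near it. We use the following results of \cite{Orr}, numbered as in the version of June 2024.

\begin{enumerate}[(F1)]
\item If $\xi\in\spt T$ and $\BH_r(\xi)\subset\mathcal U$, then $\|T\|(\BH_r(\xi))\ge cr^n$ (Lemma 5.1).
\item Minimizers with locally bounded masses converge, along a subsequence, to a minimizer, and their mass measures converge as well (Proposition 3.17). By (F1), the supports converge locally in the Hausdorff sense.
\item At $\|T\|$-almost every $\xi$ we have $T_{\xi,r}\weakto Q\cur\pi$ as $r\searrow0$, with locally bounded masses. Here $\pi$ is a Legendrian plane and $Q$ is the multiplicity at $\xi$ (Theorem A.1 and Proposition A.3).
\item Let $T_j$ be minimizers in balls exhausting $\Heis^n$, for metrics whose Lipschitz constants tend to zero. Suppose that $0\in\spt T_j$, that $T_j\weakto Q\cur\pi$ with locally bounded masses, and that $T_j$ has multiplicity at least $Q$ almost everywhere in $\BH_{10}$. Then $0$ is regular for large $j$ (Theorem 4.7, applied as in the proof of Theorem 4.8).
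\item Near a regular point, $\spt T$ is smooth if $h$ is smooth, and real-analytic if $h$ is the standard metric (Theorem 4.11 and Corollary 4.12).
\end{enumerate}

\section{Main regularity theorems}\label{sec:main}

We state the two local results here and prove them in the next two sections.

\begin{thm}[flat balls]\label{thm:flat}
For every $\eps\in(0,1)$ there is $\delta=\delta(n,K,\eps)>0$ such that the following holds. If $T$ is a minimizer in $\mathcal U$, then every point of $\spt T\cap\mathcal U$ outside a set of dimension at most $n-\delta$ is the center of arbitrarily small $\eps$-flat balls.
\end{thm}

\begin{thm}[excess decay]\label{thm:decay}
For every $\Lambda\ge1$ there is $\delta=\delta(n,K,\Lambda)>0$ such that the following holds. If $T$ is a minimizer in $\mathcal U$, then every $\xi\in\spt T\cap\mathcal U$ with $\Theta^*(\xi)\le\Lambda$, outside a set of dimension at most $n-\delta$, satisfies \eqref{eq:tangent} for some $Q$ and $\pi$.
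\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:plateau}, \ref{thm:tangent} and \ref{thm:homology}]
A solution of the Plateau problem is a minimizer away from $\spt S$, with $K=1$. A homology minimizer is a minimizer in each Darboux chart, after a dilation that makes the metric admissible. In both cases (F5) gives the stated smoothness at regular points. Theorem \ref{thm:tangent} and its analogue on $M$ now follow from Theorem \ref{thm:decay} and (F4).

For Theorem \ref{thm:plateau} and its analogue, we claim that there is $\eps'=\eps'(n,K,\eps)\in(0,\eps]$ such that any center of arbitrarily small $\eps'$-flat balls with multiplicity at most $2-\eps$ is regular. Suppose not. Taking $\eps'=1/j$ and rescaling, we find minimizers $T_j$ in $\BH_j$ that are singular at $0$, for metrics whose Lipschitz constants tend to zero. Along a subsequence,
\[
\|T_j\|/q_j\weakto\Haus^n\res\pi\qquad\text{with }q_j\le2-\eps .
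\]
By (F1) the numbers $q_j$ are bounded below. By (F2) and the constancy theorem, a further subsequence of $T_j$ converges to $q\cur\pi$, for one of the orientations of $\pi$ and a positive integer $q\le2-\eps$. Hence $q=1$, which contradicts (F4) and proves the claim. It remains to apply Theorem \ref{thm:flat} with $\eps'$.
\end{proof}

\section{Mass ratios and flat balls}\label{sec:flat}

In this section $R_0\ge10$ is the dimensional constant of Proposition \ref{prop:fill}.

\subsection{Higher integrability of the mass ratios}

We first show that a minimizer of large mass cannot be small as a current.

\begin{lemma}[no cancellation]\label{lem:cancel}
Let $T_j$ be minimizers in $\BH_{R_0}$, and let $m_j>0$ satisfy $\sup_j\|T_j\|(\BH_2)/m_j<\infty$. If $T_j/m_j\weakto0$ in $\BH_{3/2}$, then $\|T_j\|(\BH_1)/m_j\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. We may assume that $\spt T_j$ meets $\BH_1$, so that $m_j$ is bounded below by (F1), and that $\|T_j\|/m_j\weakto\mu$ in $\BH_2$.

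By slicing and Fatou's lemma, there are $t\in(1,3/2)$ with $\mu(\del\BH_t)=0$ and a subsequence for which the cycles $Z_j:=\del(T_j\res\BH_t)$ are integral and $\Mass(Z_j)/m_j$ is bounded. Since $\mu(\del\BH_t)=0$, we have $T_j\res\BH_t/m_j\weakto0$, and so $Z_j/m_j\weakto0$. Proposition \ref{prop:fill} gives horizontal fillings $W_j$ of $Z_j$, compactly supported in $\BH_{R_0}$, with $\Mass(W_j)=o(m_j)$. Minimality yields $\|T_j\|(\BH_t)\le C\Mass(W_j)$.
\end{proof}

For a measure $\mu$, define the lower semicontinuous function
\[
M_\mu(\xi):=\sup_{0<\rho\le1/8}\rho^{-n}\mu(\BH_\rho(\xi)).
\]

\begin{prop}\label{prop:gehring}
There are $\kappa\in(0,1)$ and $C>0$ with the following property. If $T$ is a nonzero minimizer in $\BH_{R_0}$ and $\mu:=\|T\|/\|T\|(\BH_2)$ is defined, then
\begin{equation}\label{eq:tail}
\mu\bigl(\{M_\mu>L\}\cap\BH_{3/2}\bigr)\le CL^{-\kappa}\qquad\text{for all }L>0 .
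\end{equation}
\end{prop}

\begin{proof}
\step{1}{There is $A>0$ such that $\mu(\BH_1)\ge2^{-n}$ implies $\mu(\{M_\mu\le A\}\cap\BH_{3/2})\ge1/A$.}
Otherwise there are counterexamples $T_j$ for $A=j$. Put $m_j:=\|T_j\|(\BH_2)$, $\mu_j:=\|T_j\|/m_j$ and $O_j:=\{M_{\mu_j}>j\}\cap\BH_{3/2}$. By the Vitali lemma, $O_j$ is covered by balls whose radii satisfy $\sum_i\rho_i^n\le C/j$. If $p=z^I$ is a projection onto $n$ of the coordinates of $z$, it follows that $|p(O_j)|\le C/j$.

Given $f\in C^\infty_c(\BH_{3/2})$, write $p_\#(T_j\res f)/m_j=g_j\cur{\R^n}$. Since $\del T_j=0$, the functions $g_j$ are bounded in $BV$, and hence in $L^{n/(n-1)}$. Therefore
\[
\frac{|T_j(f\,\dd z^I)|}{m_j}\le\int_{p(O_j)}|g_j|+\sup|f|\,\mu_j(\BH_{3/2}\setminus O_j)\longrightarrow0 .
\]
So $T_j/m_j\weakto0$ in $\BH_{3/2}$. Lemma \ref{lem:cancel} then contradicts $\mu_j(\BH_1)\ge2^{-n}$.

\step{2}{Iteration.}
Let $t$ be larger than a dimensional constant. For $\xi\in\BH_{7/4}$ with $M_\mu(\xi)>t$, set
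\[
\rho(\xi):=\sup\{\rho\le1/4:\mu(\BH_\rho(\xi))>t\rho^n\}.
\]
Then $\rho(\xi)\le t^{-1/n}$, and
\begin{equation}\label{eq:stop}
\mu(\BH_{\rho(\xi)}(\xi))\ge t\rho(\xi)^n,\qquad
\mu(\BH_\rho(\xi))\le t\rho^n\quad\text{for }\rho(\xi)<\rho\le1/4 .
\end{equation}
For $a\le7/4$, let $g(t,a):=\mu(\{M_\mu>t\}\cap\BH_a)$. Choose disjoint balls $\BH_{2\rho_i}(\xi_i)$, with $\rho_i=\rho(\xi_i)$ and centers in $\{M_\mu>t\}\cap\BH_a$, whose fivefold enlargements cover that set. By \eqref{eq:stop}, $g(t,a)\le Ct\sum_i\rho_i^n$.

Again by \eqref{eq:stop}, Step 1 applies to $T_{\xi_i,\rho_i}$. It gives a subset of $\BH_{3\rho_i/2}(\xi_i)$, of $\mu$-measure at least $t\rho_i^n/A$, at whose points $\zeta$ we have
\[
\rho^{-n}\mu(\BH_\rho(\zeta))\le2^nAt\qquad\text{for }\rho\le\rho_i/8 .
\]
At the same points, \eqref{eq:stop} bounds this ratio above by $17^nt$ for $\rho_i/8\le\rho\le1/8$, and below by $3^{-n}t$ for $\rho=3\rho_i$. Thus $t/A'<M_\mu(\zeta)\le A't$ for a constant $A'>1$. With $a':=a+2t^{-1/n}$ we obtain
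\[
g(A't,a)\le g(t,a)\le C\mu\bigl(\{t/A'<M_\mu\le A't\}\cap\BH_{a'}\bigr)\le C\bigl(g(t/A',a')-g(A't,a)\bigr).
\]
Hence $g(A't,a)\le\frac{C}{C+1}\,g(t/A',a')$. We iterate this along a geometric sequence of levels with ratio $(A')^2$. If the lowest level is a large enough constant, the increments of the radius add up to less than $1/4$. Since $g\le1$, this proves \eqref{eq:tail}.
\end{proof}

\subsection{Normalized limits}

A normalized limit of minimizers may be spread over a set of dimension larger than $n$. The next lemma says that it is flat almost everywhere else.

\begin{lemma}\label{lem:limit}
Let $T_j$ be minimizers in $\BH_{R_0}$ with $m_j:=\|T_j\|(\BH_2)>0$, and suppose that $\|T_j\|/m_j\weakto\mu$ in $\BH_2$. Then $\mu$ satisfies \eqref{eq:tail}. Moreover, at $\mu$-almost every $\zeta\in\BH_{3/2}$ one of the following holds:
\begin{enumerate}[(i)]
\item $\liminf_{\rho\searrow0}\rho^{-n}\mu(\BH_\rho(\zeta))=0$;
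\item $\mu_{\zeta,\rho_k}\weakto q\,\Haus^n\res\pi$ for some $\rho_k\searrow0$, some $q>0$ and some Legendrian plane $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each compact subset of $\{M_\mu>L\}\cap\BH_{3/2}$ has a neighborhood contained in $\{M_{\|T_j\|/m_j}>L\}$ for large $j$. So \eqref{eq:tail} passes to the limit, and in particular $M_\mu<\infty$ almost everywhere in $\BH_{3/2}$.

Along a subsequence, $T_j/m_j\weakto\tau\mu$ for a bounded Borel map $\tau$ with values in $\bigwedge^n\R^{2n}$. Consider the points where (i) fails and $M_\mu<\infty$. At each of them $\mu$ is doubling at small scales, so the usual maximal function proof shows that almost every such point is a Lebesgue point of $\tau$. Fix one, $\zeta$, and let $\nu$ be a limit of $\mu_{\zeta,\rho}$ along a sequence $\rho\searrow0$. For some $c_\zeta>0$,
\begin{equation}\label{eq:growth}
c_\zeta R^n\le\nu(\BH_R)\le c_\zeta^{-1}R^n\qquad\text{for all }R>0 .
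\end{equation}
By a diagonal argument, $\tau(\zeta)\nu$ and $\nu$ are the limits of a sequence of normalized minimizers and of their masses. Thus $\tau(\zeta)\nu$ has no boundary, and $\tau(\zeta)\ne0$ by Lemma \ref{lem:cancel}.

By Lemma \ref{lem:parallel}, $\nu$ is invariant under right multiplication by the subgroup $\Gamma$ generated by a subspace $V$ of dimension at least $n$. Let $N$ be the homogeneous dimension of $\Gamma$. For large $R$, the ball $\BH_R$ contains at least $cR^N$ disjoint right translates of $\BH_1$ by elements of $\Gamma$. So \eqref{eq:growth} forces $N\le n$, which means that $V$ is a Legendrian plane.

After a rotation, $V=\pi_0$ and $\nu=\dd x\otimes\lambda$. The lower bound in \eqref{eq:growth}, as $R\searrow0$, shows that $q:=\lambda(\{0\})>0$. Therefore $\nu_{0,R}\weakto q\,\Haus^n\res\pi_0$ as $R\searrow0$. Another diagonal argument gives (ii).
\end{proof}

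\subsection{The covering argument}

Fix $\gamma:=\kappa/2$, and give each ball the cost
\[
\Phi_\mu(\xi,r):=r^{-n\gamma}\,\mu\bigl(\overline{\BH_{2r}(\xi)}\bigr)^{1+\gamma}.
\]

\begin{lemma}\label{lem:cover}
For every $\eps\in(0,1)$ there is $\theta_0>0$ with the following property. Let $T$ be a minimizer in $\BH_{R_0}$, and let $N$ be the set of points of $\spt T\cap\BH_1$ that are not the center of any $\eps$-flat ball of radius at most $\eps$. Then $N$ is covered by finitely many balls $\BH_{r_i}(\xi_i)$, with $\xi_i\in\overline{\BH_1}$ and $\theta_0\le r_i\le1/100$, such that
\[
\sum_i\Phi_{\|T\|}(\xi_i,r_i)\le\tfrac12\Phi_{\|T\|}(0,1).
\]
\end{lemma}

\begin{proof}
Suppose that $T_j$ is a counterexample for $\theta_0=1/j$. Passing to a subsequence, we have $\|T_j\|/m_j\weakto\mu$ as in Lemma \ref{lem:limit}, and the closures of the sets $N_j$ converge in Hausdorff distance to a compact set $N_\infty\subset\overline{\BH_1}$.

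Alternative (ii) of Lemma \ref{lem:limit} cannot hold at a point of $N_\infty$. Indeed, for a fixed small $\rho_k$ and large $j$, it would give an $\eps$-flat ball of radius $\rho_k$ centered on $N_j$. Hence (i) holds almost everywhere on $N_\infty$.

We will cover $N_\infty$ by countably many open balls, centered on $N_\infty$ and of radii at most $1/100$, whose total $\Phi_\mu$-cost is less than $1/2$. Finitely many of them cover $N_j$ for large $j$. Since the measure of a closed ball is upper semicontinuous, this is a contradiction. We use three families of balls.

\step{1}{Points of small mass ratio.}
For $\mu$-almost every $\zeta$ we have $\liminf_{\rho\searrow0}\rho^{-2n-2}\mu(\BH_\rho(\zeta))>0$, by comparison with the volume. Let $N'$ be the set of points of $N_\infty$ where both this and (i) hold, so that $\mu(N_\infty\setminus N')=0$.

Given $\eta>0$ and $\zeta\in N'$, choose $\rho_0\le1/100$ with $\mu(\BH_{\rho_0}(\zeta))\le\eta\rho_0^n$, and put $\rho_k:=20^{-k}\rho_0$ and $D:=20^{2n+3}$. There is a first $k\ge1$ with $\mu(\BH_{\rho_{k-1}}(\zeta))\le D\mu(\BH_{\rho_k}(\zeta))$. Because it is the first, $\mu(\BH_{\rho_{k-1}}(\zeta))\le\eta\rho_{k-1}^n$. Thus
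\[
\Phi_\mu(\zeta,5\rho_k)\le C\eta^\gamma\mu(\BH_{\rho_k}(\zeta)).
\]
The Vitali lemma gives a cover of $N'$ of cost at most $C\eta^\gamma$.

\step{2}{Points of large mass ratio.}
Let $L$ be large. To the points of $N_\infty$ with $M_\mu>L$ assign the radii in \eqref{eq:stop}, with $t=L$. Choose disjoint balls $\BH_{\rho_i}(\zeta_i)$ among these whose fivefold enlargements cover $N_\infty\cap\{M_\mu>L\}$. Then
\[
\Phi_\mu(\zeta_i,5\rho_i)\le CL^\gamma\mu(\BH_{\rho_i}(\zeta_i)),
\qquad
\BH_{\rho_i}(\zeta_i)\subset\{M_\mu>3^{-n}L\}\cap\BH_{3/2}.
\]
By \eqref{eq:tail}, the total cost is at most $CL^{\gamma-\kappa}$.

\step{3}{The remaining points.}
These form a $\mu$-null set on which $M_\mu\le L$. Let $O\subset\BH_{3/2}$ be an open set containing it. Cover the null set by a Whitney family of balls centered on it, with radii $r_i=\frac1{100}\min\{1,\dist(\zeta_i,O^c)\}$. The doubled closed balls lie in $O$ and have bounded overlap. The cost is therefore at most $CL^\gamma\mu(O)$.

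We conclude by taking $\eta$ small, $L$ large, and then $\mu(O)$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
The exceptional set is a countable union of sets which, after rescaling, are contained in the set $N$ of Lemma \ref{lem:cover}. Apply the lemma repeatedly, discarding the balls that miss $N$. At stage $k$ we obtain a cover of $N$ with radii in $[\theta_0^k,100^{-k}]$ and total cost at most $2^{-k}\Phi_{\|T\|}(0,1)$. By (F1), each of these balls has cost at least $cr_i^n$. Hence
\[
\sum_ir_i^{n-\delta}\le C\,\Phi_{\|T\|}(0,1)\,\bigl(\theta_0^{-\delta}/2\bigr)^k .
\]
This tends to zero if $\theta_0^{-\delta}<2$, so $\Haus^{n-\delta}(N)=0$.
\end{proof}

\section{Caccioppoli inequality and excess decay}\label{sec:decay}

Given a point $\xi$ and an oriented Legendrian plane $\pi$, take coordinates in which $\xi=0$ and $\pi=\pi_0$, and define the box
\[
\Cyl_r(\xi,\pi):=\{|x|<r,\ |y|<r,\ |u|<r^2\}.
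\]
It satisfies $\BH_r(\xi)\subset\Cyl_r(\xi,\pi)\subset\BH_{3r}(\xi)$. Let $\mathbf p$ be the projection onto $x$. We say that $T$ has \emph{degree $Q\ge1$} in $\Cyl=\Cyl_r(\xi,\pi)$ if
\[
\spt T\cap\Cyl\subset\{|y|\le r/2,\ |u|\le r^2/2\}
\qquad\text{and}\qquad
\mathbf p_\#(T\res\Cyl)=Q\cur{B_r}.
\]
In that case we define the tilt excess and the height excess by
\begin{align*}
\Exc(\Cyl)&:=\frac1{2r^n}\int_\Cyl|\vec T-\vec\pi|^2\,\dd\|T\|=r^{-n}\|T\|(\Cyl)-Q\omega_n,\\
\Ht(\Cyl)&:=\min_{a,b}\frac1{r^n}\int_\Cyl\left(\frac{|y-b|^2}{r^2}+\frac{|u-a-b\cdot x|^2}{r^4}\right)\dd\|T\| .
\end{align*}
The minimum over $(a,b)$ matters: $\Ht$ detects sheets lying apart from each other, but not a common translation.

\begin{rmk}\label{rmk:box}
Suppose that boxes $\Cyl_j$ converge to a box $\Cyl$. Suppose also that, near $\overline\Cyl$, minimizers $T_j$ with bounded masses converge to $Q$ times the central plane of $\Cyl$. By (F2) and the constancy theorem, $T_j$ has degree $Q$ in $\Cyl_j$ for large $j$, and $\Exc(\Cyl_j)\to0$.
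\end{rmk}

\subsection{A Caccioppoli inequality}

For $D\subset B_1$, write $\Cyl[D]:=\Cyl_1(0,\pi_0)\cap\{x\in D\}$. For a polynomial $q(x)$ of degree at most two, let $\pi_q$ be the plane $\{\dd y=\Dd^2q\,\dd x\}$, oriented as a graph.

\begin{lemma}\label{lem:cacc}
For every $\eta>0$ there are $\beta_\eta>0$ and $C_\eta$ with the following property. Let $T$ be a minimizer in $\BH_{10}$ for an $\ell$-Lipschitz metric, with degree $Q$ in $\Cyl_1(0,\pi_0)$. Let $D$ be a ball of radius $\rho$ whose double satisfies $2D\Subset B_1$, and let $\|q\|_{C^2(B_1)}\le1/10$. Suppose that
\[
\psi:=\frac{|y-\Dd q|}{\rho}+\frac{|u-q|}{\rho^2}\le\beta_\eta\qquad\text{on }\spt T\cap\Cyl[2D].
\]
Then
\[
\int_{\Cyl[D]}|\vec T-\vec\pi_q|^2\,\dd\|T\|
\le\int_{\Cyl[2D]}\bigl(\eta\,|\vec T-\vec\pi_q|^2+C_\eta\psi^2+C\ell\bigr)\,\dd\|T\| .
\]
\end{lemma}

\begin{proof}
Divide $2D\setminus D$ into $N$ concentric shells of equal width. Choose one that carries at most a fraction $1/N$ of the tilt integral over $2D$. Let $t(x)\in[0,1]$ be a smooth function equal to $0$ on the ball enclosed by the shell and to $1$ beyond the shell, with $|\Dd^kt|\le C(N/\rho)^k$ for $k=1,2$.

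In the coordinates $\tilde y=y-\Dd q$ and $\tilde u=u-q$, define
\[
F(x,\tilde y,\tilde u):=(x,\ t\tilde y+\tilde u\,\Dd t,\ t\tilde u).
\]
This map multiplies the contact form $\dd\tilde u-\tilde y\cdot\dd x$ by $t$, so it preserves horizontal currents. On horizontal vectors it acts by $(\dot x,\dot{\tilde y})\mapsto(\dot x,t\dot{\tilde y}+A\dot x)$, where
\[
A=\tilde y\otimes\Dd t+\Dd t\otimes\tilde y+\tilde u\,\Dd^2t,\qquad|A|\le CN^2\psi .
\]
If $\beta_\eta$ is small in terms of $N$, then $|A|\le1$ on the support and $F$ maps the support into the box. Replacing $T$ by $F_\#T$ inside the box thus gives a competitor. Also,
\[
|F_*\vec T-\vec\pi_q|\le C\bigl(|\vec T-\vec\pi_q|+|A|\bigr).
\]

Let $h_0$ be the metric frozen at the origin, and set
\[
e(\tau):=|\tau|_{h_0}-\frac{h_0(\vec\pi_q,\tau)}{|\vec\pi_q|_{h_0}} .
\]
This function is convex, nonnegative and $1$-homogeneous. It satisfies $e(\tau)\le C|\tau-\vec\pi_q|^2$ for bounded $\tau$, and $e(\tau)\ge c|\tau-\vec\pi_q|^2$ for $|\tau|=1$. The linear term in $e$ is a closed form, so it has the same integral on $T$ and on the competitor.

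Over the ball enclosed by the shell, the competitor is $Q$ times a translate of $\pi_q$, on which $e$ vanishes. Beyond the shell it agrees with $T$. Freezing the metric changes the masses by at most $C\ell\,\|T\|(\Cyl[2D])$. Minimality therefore gives
\[
\int_{\Cyl[D]}e(\vec T)\,\dd\|T\|
\le C\int_{\Cyl[\mathrm{shell}]}\bigl(|\vec T-\vec\pi_q|^2+N^4\psi^2\bigr)\,\dd\|T\|+C\ell\,\|T\|(\Cyl[2D]).
\]
The lemma follows by taking $N\ge C/\eta$.
\end{proof}

\subsection{Decay of a weighted excess}

From now on, constants may also depend on $\Lambda$. Let $T$ be a minimizer in $\mathcal U$, and set
\[
G:=\{\xi\in\spt T:\ \BH_{10}(\xi)\subset\mathcal U,\ \ \|T\|(\BH_\rho(\xi))\le\omega_n(\Lambda+1)\rho^n\text{ for }0<\rho\le10\}.
\]
The degree of a box of radius $r\le1$ centered on $G$ is at most an integer $Q_0=Q_0(n,\Lambda)$. Define
\[
s:=\frac1{2Q_0+2},\qquad p_Q:=1-2Qs\quad(1\le Q\le Q_0).
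\]
Then $2s\le p_Q<1$, and
\begin{equation}\label{eq:exponents}
p_{Q'}-s\ge p_Q+s\qquad\text{whenever }Q'<Q .
\end{equation}
To a box $\Cyl$ of radius $r\le1$ and degree $Q$, centered on $G$, we assign
\[
\Ee(\Cyl):=\Exc(\Cyl)+\sqrt r,\qquad
w(\Cyl):=\Ee(\Cyl)^{p_Q}\bigl(\Ee(\Cyl)+\Ht(\Cyl)\bigr)^{-s}.
\]
Since $\Ee$ and $\Ht$ are bounded above,
\begin{equation}\label{eq:w}
c\,\Ee\le c'\,\Ee^{p_Q}\le w\le\Ee^{p_Q-s}.
\end{equation}
Finally, for $\xi\in G$ and $r\le1$, let $W(\xi,r)>0$ be the infimum of the number $1$ and of the weights $w(\Cyl_r(\xi,\pi))$ of all boxes in which $T$ has a degree.

\begin{lemma}[excess improvement]\label{lem:step}
There is $\theta_0>0$ with the following property. For every $\xi\in G$ and $r\le1$ there are $\theta\in[\theta_0,1/100]$ and finitely many points $\xi_i\in G$ such that
\[
G\cap\BH_{r/2}(\xi)\subset\bigcup_i\BH_{\theta r/2}(\xi_i)
\qquad\text{and}\qquad
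\theta^n\sum_iW(\xi_i,\theta r)\le\tfrac12W(\xi,r).
\]
\end{lemma}

\begin{proof}
\step{1}{The compactness setup.}
Take a counterexample for $\theta_0=1/j$, at a scale $r_j$, and rescale it to the unit ball. Denote the rescaled current and set by $T_j$ and $G_j$. We keep the original values of the weights, so that $\Ee=\Exc+\sqrt{\theta r_j}$ for a rescaled box of radius $\theta$. The metrics are $r_j$-Lipschitz. Write $W_j(\cdot,\cdot)$ for the rescaled function $W$. We pass to subsequences freely, and by (F2) we assume that $T_j\weakto T_\infty$ in $\BH_{10}$.

For each $\theta=1/k$, $k\ge100$, choose a maximal $\theta/2$-separated subset $\{\xi_i^j\}_i$ of $G_j\cap\BH_{1/2}$. By (F1) it has at most $C\theta^{-n}$ points. We may assume that their number does not depend on $j$, and that $\xi_i^j\to\xi_i\in\spt T_\infty$. The balls $\BH_{\theta/4}(\xi_i)$ are disjoint. Put
\[
\Sigma_j(\theta):=\theta^n\sum_iW_j(\xi_i^j,\theta).
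\]
To reach a contradiction, it suffices to find $\theta$ with $\limsup_j\Sigma_j(\theta)/W_j(0,1)<1/2$.

\step{2}{The case $\inf_jW_j(0,1)>0$.}
Define
\[
g_\theta(\zeta):=\limsup_j\ \sup\{W_j(\xi,\theta):\xi\in G_j\cap\BH_\theta(\zeta)\}\in[0,1],
\]
with $\sup\emptyset=0$. We claim that $g_\theta(\zeta)\to0$ as $\theta\searrow0$ at every $\zeta\in\BH_1$ where (F3) holds for $T_\infty$.

Otherwise we can choose $\theta_k\to0$, arbitrarily large indices $j_k$, and points $\zeta_k\in G_{j_k}\cap\BH_{\theta_k}(\zeta)$ with $W_{j_k}(\zeta_k,\theta_k)$ bounded below. If the $j_k$ are large enough, then $(T_{j_k})_{\zeta,\theta_k}\weakto Q\cur\pi$ with locally bounded masses. The rescaled points $\zeta_k$ approach $\pi$. So Remark \ref{rmk:box} and \eqref{eq:w} give $W_{j_k}(\zeta_k,\theta_k)\to0$, which proves the claim.

By (F1) and dominated convergence,
\[
\limsup_j\Sigma_j(\theta)\le C\sum_i\int_{\BH_{\theta/4}(\xi_i)}g_\theta\,\dd\|T_\infty\|\longrightarrow0\qquad\text{as }\theta\searrow0 .
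\]
This settles the present case.

\medskip
We may now assume that $W_j(0,1)\to0$. After rotations, $T_j$ has a fixed degree $Q$ in $\Cyl:=\Cyl_1(0,\pi_0)$, with weight $w_j\le2W_j(0,1)$. Write $\Exc_j$, $\Ee_j$, $\Ht_j$ for the quantities attached to $\Cyl$, and $p:=p_Q$. By \eqref{eq:w}, $\Ee_j\to0$. Thus $T_\infty$ has degree $Q$ and zero tilt excess in $\Cyl$. By Lemma \ref{lem:parallel}, inside $\Cyl$ it is a sum of planes $P_{a,b}$ of total multiplicity $Q$. One of these planes is $\pi_0$.

\step{3}{The limit contains at least two planes.}
Choose $\theta$ so small that the closure of each box $\Cyl_\theta(\xi_i,\pi_0)$ meets only one of the planes. By Remark \ref{rmk:box}, for large $j$ the current $T_j$ has some degree $Q'<Q$ in $\Cyl_\theta(\xi_i^j,\pi_0)$. This box lies in $\Cyl$, so it has $\Ee\le\theta^{-n}\Ee_j$. By \eqref{eq:exponents} and \eqref{eq:w},
\[
\Sigma_j(\theta)\le C(\theta^{-n}\Ee_j)^{p+s}=o(\Ee_j^p)=o(w_j).
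\]

\step{4}{The limit is a single plane: moments of the height.}
In the remaining case $T_\infty\res\Cyl=Q\cur{\pi_0}\res\Cyl$. Then
\[
\lambda_j:=\Ee_j+\Ht_j\to0,\qquad w_j=\Ee_j^p\lambda_j^{-s},\qquad r_j\le\lambda_j^2 .
\]
Over compact subsets of $B_1$, the functions $|y|$ and $|u|$ tend to zero uniformly on $\spt T_j\cap\Cyl$. Let $(a_j,b_j)$ attain $\Ht_j$, so that $(a_j,b_j)\to0$, and set
\[
Y:=\frac{y-b_j}{\sqrt{\lambda_j}},\qquad U:=\frac{u-a_j-b_j\cdot x}{\sqrt{\lambda_j}} .
\]
Then $\int_\Cyl(|Y|^2+U^2)\,\dd\|T_j\|\le1$, and $\dd U=Y\cdot\dd x$ on horizontal vectors.

For a polynomial $f(Y,U)$ of degree at most two, define $f_j\in L^1(B_1)$ by
\[
Q\int\phi f_j\,\dd x=(T_j\res\Cyl)\bigl(\phi(x)\,f\,\dd x^1\wedge\dots\wedge\dd x^n\bigr).
\]
Since $\langle\vec T_j,\vec\pi_0\rangle=1-\frac12|\vec T_j-\vec\pi_0|^2$, for bounded $\phi$ we have
\begin{equation}\label{eq:signed}
\left|Q\int\phi f_j\,\dd x-\int_\Cyl\phi f\,\dd\|T_j\|\right|\le\frac12\int_\Cyl|\phi f|\,|\vec T_j-\vec\pi_0|^2\,\dd\|T_j\| .
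\end{equation}
The right-hand side is always $O(\Exc_j/\lambda_j)$. It tends to zero if $\phi$ is supported in a compact subset of $B_1$, because $\lambda_jf\to0$ uniformly there on the support.

Next, test $\del T_j=0$ with $\phi f$ times the product of $n-1$ of the forms $\dd x^k$. This gives, in the sense of measures on $B_1$,
\begin{equation}\label{eq:derivative}
|\Dd f_j-(Y\del_Uf)_j|\le C\lambda_j^{-1/2}\,\mathbf p_\#\bigl(|\del_Yf|\,|\vec T_j-\vec\pi_0|\,\|T_j\|\res\Cyl\bigr).
\end{equation}
By Cauchy--Schwarz, $f_j$ is bounded in $BV(B_1)$. So we may assume that $f_j\to\av f$ in $L^1(B_1)$ for every $f$. By \eqref{eq:signed}, at almost every $x$ the map $f\mapsto\av f(x)$ is a positive linear functional with $\av1=1$. Define the means and variances
\[
\bar Y:=\av Y,\qquad\bar U:=\av U,\qquad
\sigma_Y^2:=\av{|Y|^2}-|\bar Y|^2,\qquad\sigma_U^2:=\av{U^2}-\bar U^2 .
\]

Let $e\in L^1(B_1)$ be the density of the absolutely continuous part of a weak limit of the measures $\lambda_j^{-1}\mathbf p_\#(|\vec T_j-\vec\pi_0|^2\|T_j\|\res\Cyl)$. Apply Cauchy--Schwarz to \eqref{eq:derivative} and pass to the limit. One of the two factors becomes an absolutely continuous measure, so $\av f\in W^{1,1}_{\mathrm{loc}}$, and
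\[
|\Dd\av f-\av{Y\del_Uf}|\le C\bigl(e\,\av{|\del_Yf|^2}\bigr)^{1/2}\qquad\text{almost everywhere.}
\]
Take $f=Y^k$, $f=U$, $f=U^2$ and $f=|Y-b|^2$ in turn. In the last case the inequality holds almost everywhere for all $b$ at once, by continuity in $b$, so we may choose $b=\bar Y(x)$. We obtain that $\bar Y,\bar U,\sigma_Y,\sigma_U$ belong to $W^{1,2}_{\mathrm{loc}}(B_1)$, with
\begin{equation}\label{eq:sobolev}
\Dd\bar U=\bar Y,\qquad|\Dd\bar Y|+|\Dd\sigma_Y|\le C\sqrt e,\qquad|\Dd\sigma_U|\le\sigma_Y .
\end{equation}
Moreover, for a ball $D\Subset B_1$ and a polynomial $q$, \eqref{eq:signed} gives
\begin{equation}\label{eq:moments}
\begin{aligned}
\int_{\Cyl[D]}|Y-\Dd q|^2\,\dd\|T_j\|&\to Q\int_D\bigl(\sigma_Y^2+|\bar Y-\Dd q|^2\bigr),\\
\int_{\Cyl[D]}|U-q|^2\,\dd\|T_j\|&\to Q\int_D\bigl(\sigma_U^2+|\bar U-q|^2\bigr).
\end{aligned}
\end{equation}

The limit points $\xi_i$ lie on $\pi_0$; call their coordinates $x_i$. For large $j$, the current $T_j$ has degree $Q$ in $\Cyl_\theta(\xi_i^j,\pi_0)$. Write $\Ee_j^i$ and $\Ht_j^i$ for the quantities attached to this box. The boxes have bounded overlap, so $\theta^n\sum_i\Ee_j^i\le C\Ee_j$. By H\"older's inequality, for $0<\alpha<1$ and any set $I$ of indices,
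\begin{equation}\label{eq:holder}
\theta^n\sum_{i\in I}(\Ee_j^i)^\alpha\le C(\theta^n\#I)^{1-\alpha}\,\Ee_j^\alpha .
\end{equation}
The quantity $\Ht_j^i/\lambda_j$ is the minimum of a quadratic polynomial in the normalized parameters $(a,b)$. Its coefficients converge, and the leading part of the limit is positive definite. So \eqref{eq:moments} yields
\begin{equation}\label{eq:spread}
\liminf_j\frac{\Ht_j^i}{\lambda_j}\ge\theta^{-n-2}\int_{B_\theta(x_i)}(\sigma_Y^2+\sigma_U^2).
\end{equation}

\step{5}{The case $\Ee_j/\lambda_j\to0$.}
Here $e=0$. By \eqref{eq:sobolev}, $\bar Y$ and $\sigma_Y$ are constant and $\bar U$ is affine. If $\sigma_Y=0$, then $\sigma_U$ is constant too.

The two variances cannot both vanish. Indeed, the error in \eqref{eq:signed} now tends to zero on all of $B_1$, so \eqref{eq:moments} holds for $D=B_1$. If both variances vanished, subtracting the affine function $\sqrt{\lambda_j}\,\bar U$ would give $\Ht_j=o(\lambda_j)$, whereas $\Ht_j/\lambda_j\to1$.

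Therefore $\sigma_Y^2+\sigma_U^2\ge c_0>0$, with $c_0$ independent of $\theta$. By \eqref{eq:spread} and \eqref{eq:holder}, for large $j$,
\[
\Sigma_j(\theta)\le C(c_0\theta^{-2}\lambda_j)^{-s}\,\Ee_j^p=Cc_0^{-s}\theta^{2s}w_j .
\]
It suffices to take $\theta$ small.

\step{6}{The case $\inf_j\Ee_j/\lambda_j>0$.}
Now $w_j\ge c_1\lambda_j^{p-s}$ for some $c_1>0$. We first observe that almost every $x\in B_1$ satisfies one of two alternatives. If $\sigma_Y(x)+\sigma_U(x)>0$ and $x$ is a Lebesgue point, then
\[
V_\theta(x):=\theta^{-n-2}\int_{B_{\theta/2}(x)}(\sigma_Y^2+\sigma_U^2)\longrightarrow\infty\qquad\text{as }\theta\searrow0 .
\]
At almost every point of $\{\sigma_Y=\sigma_U=0\}$, let $q_x$ be the second order Taylor polynomial of $\bar U\in W^{2,2}_{\mathrm{loc}}$. Then
\[
J_\theta(x):=\theta^{-n}\int_{B_{5\theta}(x)}\left(\frac{\sigma_Y^2+|\bar Y-\Dd q_x|^2}{\theta^2}+\frac{\sigma_U^2+|\bar U-q_x|^2}{\theta^4}\right)\longrightarrow0 .
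\]
For the terms with $\bar Y$, $\bar U$ and $\sigma_Y$, this is the almost everywhere $L^2$ differentiability of Sobolev functions \cite[Theorem 3.4.2]{Zie}, together with the fact that $\Dd\sigma_Y=0$ almost everywhere on $\{\sigma_Y=0\}$. For $\sigma_U$, use $|\Dd\sigma_U|\le\sigma_Y$ and the Poincar\'e inequality at a density point of $\{\sigma_U=0\}$.

Fix $\eps>0$. Choose $L$ such that $|\Dd^2\bar U|\le L$ on $B_{3/4}$ outside a set of measure $\eps$. Put $\eta:=\eps/(1+L^2)$, and let $C_\eta$ be as in Lemma \ref{lem:cacc}. Then choose $\theta\le\eps^2$ so small that, outside a set of measure $2\eps$, every $x\in B_{3/4}$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $V_\theta(x)\ge1/\eps$;
\item $J_\theta(x)\le\eps/C_\eta$ and $|\Dd^2q_x|\le L$.
\end{enumerate}
Let $I_a$ be the set of indices $i$ such that $B_{\theta/4}(x_i)$ contains a point of type (a). Let $I_b$ be the set of the other indices for which this ball contains a point of type (b). Let $I_c$ be the set of remaining indices. The balls are disjoint, so $\theta^n\#I_c\le C\eps$. In what follows $j$ is large.

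By \eqref{eq:w} and \eqref{eq:holder}, the contribution of $I_c$ to $\Sigma_j(\theta)$ is at most $C\eps^{1-p+s}\lambda_j^{p-s}$.

For $i\in I_a$, \eqref{eq:spread} gives $\Ht_j^i\ge\lambda_j/(2\eps)$. By \eqref{eq:holder}, the contribution of $I_a$ is at most $C\eps^s\lambda_j^{p-s}$.

For $i\in I_b$ we tilt the box. Take a point $x\in B_{\theta/4}(x_i)$ of type (b), and set
\[
q_j^i:=a_j+b_j\cdot(\,\cdot\,)+\sqrt{\lambda_j}\,q_x,\qquad\hat\Cyl_j^i:=\Cyl_\theta(\xi_i^j,\pi_{q_j^i}).
\]
Since $q_j^i\to0$, the current $T_j$ has degree $Q$ in $\hat\Cyl_j^i$, and $\hat\Cyl_j^i\subset\Cyl[B_{2\theta}(x_i)]$. Lemma \ref{lem:cacc} applies with $D=B_{2\theta}(x_i)$ and $\ell=r_j=o(\lambda_j)$. We also have $|\vec\pi_{q_j^i}-\vec\pi_0|^2\le CL^2\lambda_j$. Using \eqref{eq:moments} and (b), we find
\[
\theta^n\Exc(\hat\Cyl_j^i)\le C\eta\int_{\Cyl[B_{4\theta}(x_i)]}\bigl(|\vec T_j-\vec\pi_0|^2+L^2\lambda_j\bigr)\,\dd\|T_j\|+C\eps\,\theta^n\lambda_j .
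\]
The balls $B_{4\theta}(x_i)$ have bounded overlap, and $\sqrt{\theta r_j}\le\eps\lambda_j$. Summing over $i$ gives
\[
\theta^n\sum_{i\in I_b}\Ee(\hat\Cyl_j^i)\le C\eps\lambda_j .
\]
By \eqref{eq:w} and H\"older's inequality, the contribution of $I_b$ is at most $C(\eps\lambda_j)^{p-s}$.

All three exponents of $\eps$ are at least $s$. Altogether, $\Sigma_j(\theta)\le Cc_1^{-1}\eps^sw_j$, where $C$ and $c_1$ do not depend on $\eps$. Taking $\eps$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The points with $\Theta^*\le\Lambda$ form a countable union of sets which, after a dilation, are bounded subsets of $G$. Fix such a subset $G'$, and cover it by finitely many balls $\BH_{1/2}(\xi)$ with $\xi\in G$. Iterating Lemma \ref{lem:step} gives finite families $\mathcal F_k$ of pairs $(\xi,r)$, with $\theta_0^k\le r\le100^{-k}$, such that
\[
\sum_{(\xi,r)\in\mathcal F_k}r^nW(\xi,r)\le C_02^{-k}.
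\]
Choose $\delta>0$ with $\theta_0^{-2\delta}\le3/2$, and call a pair \emph{bad} if $W(\xi,r)\ge r^\delta$. Then
\[
\sum_{(\xi,r)\in\mathcal F_k\text{ bad}}r^{n-\delta}\le\sum_{(\xi,r)\in\mathcal F_k}r^{n-2\delta}W(\xi,r)\le C_0(3/4)^k .
\]
So the points that lie in $\BH_{r/2}(\xi)$ for infinitely many bad pairs form an $\Haus^{n-\delta}$-null set. Let $\zeta\in G'$ be any other point.

\step{1}{Decay of the tilt.}
By construction, there are $(\xi_k,r_k)\in\mathcal F_k$ with $\zeta\in\BH_{r_k/2}(\xi_k)$ and $\theta_0\le r_{k+1}/r_k\le1/100$. For large $k$ these pairs are not bad. By \eqref{eq:w}, there are then boxes $\Cyl^k=\Cyl_{r_k}(\xi_k,\pi_k)$, of some degree $Q_k$, with
\[
\Exc(\Cyl^k)\le Cr_k^\delta,\qquad\BH_{r_k/2}(\zeta)\subset\Cyl^k\subset\BH_{4r_k}(\zeta).
\]
In particular $\Cyl^{k+1}\subset\Cyl^k$. Applying (F1) in $\BH_{r_{k+1}/2}(\zeta)$ gives $|\vec\pi_{k+1}-\vec\pi_k|^2\le Cr_k^\delta$. Hence $\pi_k$ converges to a plane $\pi$, with $|\vec\pi_k-\vec\pi|^2\le Cr_k^\delta$. The last assertion of \eqref{eq:tangent} follows.

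\step{2}{Uniqueness of the tangent current.}
Let $T'$ be the limit of $T_{\zeta,\rho_j}$ along a sequence $\rho_j\searrow0$. By Step 1 and Lemma \ref{lem:parallel}, $T'$ is a locally finite sum of translates of $\pi$ with positive multiplicities. One of these translates is $\pi$ itself.

Choose $k(j)$ with $r_{k(j)+1}<\rho_j\le r_{k(j)}$. Along a subsequence, for every $l\in\Z$ the rescaled boxes $\Cyl^{k(j)+l}$ converge to a box $\Cyl'_l$ with direction $\pi$. These boxes are nested. They shrink to the origin as $l\to+\infty$ and exhaust $\Heis^n$ as $l\to-\infty$. The degree passes to the limit, so for large $j$ the number $Q_{k(j)+l}$ is the total multiplicity of the planes of $T'$ that meet $\Cyl'_l$. This total is nonincreasing in $l$.

Applying this observation to subsequences of $(r_k)$ shows that $Q_{k+1}\le Q_k$ for all large $k$. Thus $Q_k$ is eventually equal to a constant $Q$. For an arbitrary $T'$, letting $l\to+\infty$ now shows that $\pi$ has multiplicity $Q$. Letting $l\to-\infty$ shows that there is no other plane. Hence $T'=Q\cur\pi$, and the convergence of the mass ratios follows from (F2).
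\end{proof}

\appendix

\section{Metric geometry and fillings of large cycles}\label{sec:metric}

Let $X$ be $\Heis^n$ with its Carnot--Carath\'eodory distance. Compactly supported integral currents in $X$, in the sense of \cite{AK}, are the same as compactly supported horizontal integral currents, and the masses agree \cite[Theorem A.1]{Orr}. For a cycle $Z$ in a complete metric space $X'$, let $\Fill_{X'}(Z)$ be the infimum of the masses of the integral currents in $X'$ bounded by $Z$.

The space $X$ is geodesic, has finite Nagata dimension and is Lipschitz $(n-1)$-connected. So the following are special cases of \cite[Theorem 1.1]{BWY} and of the strong form of \cite[Corollary 1.3]{BWY}, which controls the diameter of the filling.

\begin{thm}[Basso--Wenger--Young]\label{thm:bwy}
There is $C=C(n)$ such that every integral $(n-1)$-cycle $Z$ in $X$ satisfies the following.
\begin{enumerate}[(i)]
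\item If $X$ is isometrically embedded in a complete metric space $X'$, then $\Fill_X(Z)\le C\Fill_{X'}(Z)$.
\item If $\spt Z\subset\overline{\BH_r}$, then $Z$ bounds an integral current supported in $\BH_{Cr}$ of mass at most $Cr\Mass(Z)$.
\end{enumerate}
\end{thm}

When the numbers $m_j$ below are bounded, the next proposition is a case of Wenger's flat convergence theorem \cite{Wen07}, which is what \cite{Orr} uses. We need it also for $m_j\to\infty$. The passage from real to integer chains follows an idea of Federer \cite{Fed74}.

\begin{prop}\label{prop:fill}
There is $R_0=R_0(n)\ge10$ with the following property. Let $Z_j$ be horizontal integral $(n-1)$-cycles supported in $\overline{\BH_2}$, and let $m_j$ satisfy
\[
\inf_jm_j>0,\qquad\sup_j\Mass(Z_j)/m_j<\infty,\qquad Z_j/m_j\weakto0 .
\]
Then $Z_j=\del W_j$ for horizontal integral currents $W_j$, compactly supported in $\BH_{R_0}$, with $\Mass(W_j)/m_j\to0$.
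\end{prop}

\begin{proof}
\step{1}{Cycles in a Euclidean space.}
We first prove that $\Fill_V(Z_j)=o(m_j)$ under the same hypotheses, when the $Z_j$ are integral cycles in a fixed compact subset of a Euclidean space $V$. Constants in this step may depend on $V$ and on the sequence. If $m_j$ is bounded, the claim is the equivalence of weak and flat convergence for integral currents. So assume that $m_j\to\infty$.

The same equivalence for normal currents gives normal currents $N_j$, supported in a fixed cube, with $\del N_j=Z_j$ and $\Mass(N_j)=o(m_j)$. Apply the deformation theorem \cite[4.2.9]{Fed69} with mesh $\eta\le1$. It gives $N_j=P_j+R_j+\del S_j$, where $P_j$ is a real cubical chain and
\[
\Mass(P_j)+\Mass(R_j)\le C\bigl(\Mass(N_j)+\eta m_j\bigr).
\]
The current $R_j$ is a homotopy of $\del N_j$, so it is integral. Hence $\del P_j=Z_j-\del R_j$ is an integral cubical cycle in a fixed finite contractible complex. It therefore bounds an integral cubical chain $P_j'$ there.

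The integral $n$-cycles of this complex form a lattice in the space of its real $n$-cycles. So $P_j-P_j'$ lies within a distance $C_\eta$ in mass of an integral cycle. It follows that $\del P_j$ has an integral filling of mass at most $\Mass(P_j)+C_\eta$. Consequently $\limsup_j\Fill_V(Z_j)/m_j\le C\eta$, and $\eta$ is arbitrary.

\step{2}{Reduction to finite dimensions.}
Let $\iota:X\to X':=\ell^\infty(X)$ be the Kuratowski embedding. Given $\eps\in(0,1)$, take a maximal $\eps$-separated set $\{\xi_a\}$ in $\overline{\BH_3}$. Take also a smooth partition of unity $\{\chi_a\}$ on $\BH_3$, with $\spt\chi_a\subset\BH_{2\eps}(\xi_a)$ and Lipschitz constants at most $C/\eps$. Set
\[
F:=\sum_a\chi_a\,\iota(\xi_a).
\]
On $\overline{\BH_2}$ we have $\|F-\iota\|\le C\eps$. Since the supports have bounded overlap, $F$ is $C$-Lipschitz there, with $C=C(n)$.

The affine homotopy between $\iota$ and $F$ shows that $\iota_\#Z_j-F_\#Z_j$ bounds an integral current of mass at most $C\eps\Mass(Z_j)$ in $X'$; see \cite{Wen05}. The map $F$ is smooth and takes values in a finite-dimensional subspace. Thus $F_\#Z_j/m_j\weakto0$, and Step 1 applies to $F_\#Z_j$. Letting $j\to\infty$ and then $\eps\searrow0$ gives $\Fill_{X'}(\iota_\#Z_j)=o(m_j)$. By Theorem \ref{thm:bwy}(i), $Z_j$ bounds an integral current $W_j'$ in $X$ of mass $o(m_j)$.

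\step{3}{Control of the support.}
By slicing, choose $t_j\in(3,4)$ such that $Z_j':=\del(W_j'\res\BH_{t_j})-Z_j$ is an integral cycle of mass at most $C\Mass(W_j')$. Let $W_j''$ be the filling of $Z_j'$ given by Theorem \ref{thm:bwy}(ii). Then $W_j:=W_j'\res\BH_{t_j}-W_j''$ has the required properties.
\end{proof}

\end{document}
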